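\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.13in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\bf A coupling proof of the volume differential inequality
for percolation and the random cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hutchcroft's differential inequality for the volume of a
cluster [\emph{Probab.\ Math.\ Phys.\ 2020}], with improved constants. We couple the
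model with a copy conditioned to have a large cluster, and count the unconditioned
clusters needed to cover that cluster. The proof uses no OSSS inequality, ghost
field, BK inequality or pivotal edges. It recovers the following results in full:
\begin{enumerate}
\item The quantitative forms of the exponent inequalities $\gamma\leq\delta-1$ and
$\Delta\leq\gamma+1$, for percolation and the random cluster model with $q\geq1$.
\item Exponential decay of the volume throughout the subcritical phase, and the
mean-field lower bound, for the free and wired models on every transitive weighted
graph, including those of infinite range.
\end{enumerate}
\end{abstract}

\section{Introduction}

Much of what is known about subcritical percolation comes from lower bounds on how
fast the probability of a large cluster grows with the parameter. Menshikov
\cite{Men} proved such a bound for the radius of a cluster, and deduced that the
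phase transition is sharp. Aizenman and Barsky \cite{AB} obtained sharpness
independently, using a \emph{ghost field} of randomly marked vertices. A short proof
for percolation and the Ising model was later given by Duminil-Copin and Tassion
\cite{DT}.

The random cluster model with general $q\geq1$ was treated by Duminil-Copin, Raoufi,
and Tassion \cite{DRT}, who extended the OSSS inequality for decision trees
\cite{OSSS} to monotonic measures. Hutchcroft \cite{Hut} combined a two-function
version of their inequality with a ghost field to obtain an analogue of Menshikov's
bound for the \emph{volume}. From it he derived two inequalities between critical
exponents, and exponential decay of the volume in the subcritical phase. The OSSS
method remains the standard approach to dependent models; see \cite{PV} for a recent
example.

\medskip

\textbf{The coupling argument.} We prove these theorems of Hutchcroft by a direct
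count. For percolation on a locally finite transitive graph, with $K$ the cluster of
a vertex $o$, the count gives
\begin{equation}\label{eq:perc}
p(1-p)\,\frac{d}{dp}\log\bP_p(|K|\geq n)\ \geq\ \frac{n}{\bE_p[\,|K|\wedge n\,]}-1
\qquad\text{for } 0<p<1,\ n\geq1.
\end{equation}
Here is the idea. Sample configurations $\omega\leq\omega'$ together, one edge at a
time, with $\omega$ unconditioned and $\omega'$ conditioned on $|K|\geq n$. The left
side of \eqref{eq:perc} is the expected number of \emph{extra} edges, which are open
in $\omega'$ and closed in $\omega$. Explore the $\omega$-cluster of $o$, leave it by
an extra edge, explore the $\omega$-cluster on the other side, and continue until no
extra edge leaves the explored set. At least $n$ vertices are found in this way.
After truncation at $n$, each new cluster has conditional expected size at most
$\bE_p[|K|\wedge n]$. On average we therefore need at least $n/\bE_p[|K|\wedge n]$
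clusters, and each one after the first uses an extra edge. The same argument works
for every $q\geq1$.

\medskip

\textbf{Earlier work.} The closest work is that of Vanneuville \cite{Van1,Van2}, who
proved sharpness for Bernoulli percolation by couplings. The paper \cite{Van2} gives
the shortest earlier route we know to the exponent inequalities when $q=1$. It
conditions the cluster to avoid a ghost field, bounds conditional pivotal
probabilities along an exploration, and deduces that the conditioned measure
dominates percolation at a smaller parameter. Vanneuville reports that he did not
succeed in extending his proofs to dependent models. We condition on the event of
interest itself and leave the parameter unchanged. The domination is then immediate
from the FKG inequality, the ghost field is not needed, and no quantitative estimate
under the conditioned measure has to be made.

Several ingredients are borrowed. Sequential monotone couplings are standard; see
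\cite[Lemma 2.1]{DRT} and \cite{DM}, where they are also applied to conditioned
measures. Grimmett and Piza \cite{GP} bounded the logarithmic derivative of the
probability of an increasing event below by the expected number of edges that must be
added to produce it. The use of a Wald-type count goes back to Menshikov, who counted
pivotal edges with the help of the BK inequality (see \cite[Section 5.2]{GriP}). The
step we believe to be new is the covering of the conditioned cluster by unconditioned
clusters in Proposition~\ref{prop:cover}.

\subsection{Exponent inequalities for percolation}

Let $G$ be an infinite, connected, locally finite, transitive graph. Write $\bP_p$ and
$\bE_p$ for probability and expectation when edges are open independently with
probability $p$, and $p_c$ for the critical probability. The cluster $K_u$ is the set
of vertices joined to $u$ by open paths, and $K=K_o$ for a fixed vertex $o$. When they
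exist, the exponents $\gamma$, $\delta$ and $\Delta$ are defined by
\[
\bP_{p_c}(|K|\geq n)=n^{-1/\delta+o(1)}
\qquad\text{and}\qquad
\bE_p[|K|^k]=(p_c-p)^{-\gamma-(k-1)\Delta+o(1)}
\]
as $n\to\infty$ and $p\uparrow p_c$. The next two theorems, which are
\cite[Theorems 1.1 and 1.2]{Hut}, give $\gamma\leq\delta-1$ and $\Delta\leq\gamma+1$.

\begin{thm}\label{thm:delta}
Suppose that $\bP_{p_c}(|K|\geq n)\leq Cn^{-1/\delta}$ for all $n\geq1$, where $C>0$
and $\delta>1$. There are $c,C'>0$ such that, for all $0\leq p<p_c$ and $n,k\geq1$,
\[
\bP_p(|K|\geq n)\leq C'n^{-1/\delta}e^{-c(p_c-p)^\delta n}
\qquad\text{and}\qquad
\bE_p[|K|^k]\leq k!\left[\frac{C'}{p_c-p}\right]^{\delta k-1}.
\]
\end{thm}

\begin{thm}\label{thm:gamma}
Suppose that $\bE_p[|K|]\leq C(p_c-p)^{-\gamma}$ for all $0\leq p<p_c$, where
$C,\gamma>0$. There is $C'>0$ such that, for all $0\leq p<p_c$ and $k\geq1$,
\[
\bE_p[|K|^k]\leq k!\left[\frac{C'}{p_c-p}\right]^{\gamma+(k-1)(\gamma+1)}.
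\]
\end{thm}

\subsection{The random cluster model}

A \textbf{weighted graph} is a countable graph $G=(V,E)$ with constants $J_e>0$ whose
sum over the edges at each vertex is finite. Infinite degrees and multiple edges are
allowed. It is \textbf{transitive} if the automorphisms preserving $J$ act transitively
on $V$. Fix $q\geq1$. When $V$ is finite, the random cluster measure at parameter
$\beta\geq0$ gives $\omega\in\{0,1\}^E$ probability proportional to
\begin{equation}\label{eq:weight}
q^{\#\mathrm{clusters}(\omega)}\prod_{e\in E}w_e^{\omega(e)},
\qquad\text{where } w_e=w_e(\beta)=e^{\beta J_e}-1.
\end{equation}
When $V$ is infinite, take finite sets $V_j\uparrow V$. The \textbf{free} measure is the
weak limit of the measures on the subgraphs induced by $V_j$. The \textbf{wired} measure
is the weak limit of the measures on the graphs obtained by contracting
$V\setminus V_j$ to one vertex and deleting the loops at that vertex. These limits exist
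and do not depend on $(V_j)$, so they are invariant under automorphisms, and they are
stochastically increasing in $\beta$ \cite[Chapter 4]{GriFK}.

Throughout, $(G,J)$ is an infinite transitive weighted graph, and $\phi_\beta$ denotes
either the free measure for every $\beta$ or the wired measure for every $\beta$. We write
\[
P_n(\beta)=\phi_\beta(|K|\geq n),\qquad
\chi_n(\beta)=\phi_\beta[|K|\wedge n]=\sum_{m=1}^nP_m(\beta),\qquad
\chi(\beta)=\phi_\beta[|K|],
\]
and set $\theta(\beta)=\phi_\beta(|K|=\infty)$ and
$\beta_c=\inf\{\beta:\theta(\beta)>0\}$. Let
$D_+f(\beta)=\liminf_{\varepsilon\downarrow0}(f(\beta+\varepsilon)-f(\beta))/\varepsilon$.
In this setting our inequality takes the following form.

\begin{prop}\label{prop:diff}
If $\beta>0$, $n\geq1$ and $P_n(\beta)>0$, then
\begin{equation}\label{eq:diff}
\beta\,D_+\log P_n(\beta)\ \geq\ \frac{n}{\chi_n(\beta)}-1.
\end{equation}
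\end{prop}

This strengthens \cite[Proposition 1.4]{Hut}, which asserts for every $\lambda>0$ that
\[
C(\beta)\,D_+\log P_n(\beta)\geq
\frac12\left[\frac{(1-e^{-\lambda})\,n}{\lambda\,\chi_{\lceil n/\lambda\rceil}(\beta)}-1\right],
\qquad\text{where } C(\beta)=\max_{e\in E}\frac{e^{\beta J_e}-1}{J_e}.
\]
Indeed, the right side of \eqref{eq:diff} is non-negative, $C(\beta)\geq\beta$, and
$\lambda\chi_{\lceil n/\lambda\rceil}\geq(\lambda\wedge1)\chi_n\geq(1-e^{-\lambda})\chi_n$.

We deduce \cite[Theorem 1.5]{Hut}, with $C(\beta)$ improved to $\beta$ in the second
item, and \cite[Theorems 1.7 and 1.8]{Hut}.

\begin{thm}\label{thm:sharp}
The phase transition is sharp in the following sense.
\begin{enumerate}
\item For each $0\leq\beta<\beta_c$ there are $c_\beta,C_\beta>0$ with
$P_n(\beta)\leq C_\beta e^{-c_\beta n}$ for all $n\geq1$.
\item For each $\beta>\beta_c$ we have
$\displaystyle\theta(\beta)\geq\frac{\beta-\beta_c}{2\beta+(\beta-\beta_c)}$.
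\end{enumerate}
\end{thm}

\begin{thm}\label{thm:FK}
Let $\beta_0>0$ and $C>0$.
\begin{enumerate}
\item Suppose that $\delta>1$ and $P_n(\beta_0)\leq Cn^{-1/\delta}$ for all $n\geq1$.
There are $c,C'>0$ such that, for all $0\leq\beta<\beta_0$ and $n,k\geq1$,
\[
P_n(\beta)\leq C'n^{-1/\delta}e^{-c(\beta_0-\beta)^\delta n}
\qquad\text{and}\qquad
\phi_\beta[|K|^k]\leq k!\left[\frac{C'}{\beta_0-\beta}\right]^{\delta k-1}.
\]
\item Suppose that $\gamma>0$ and $\chi(\beta)\leq C(\beta_0-\beta)^{-\gamma}$ for all
$0\leq\beta<\beta_0$. There is $C'>0$ such that, for all $0\leq\beta<\beta_0$ and $k\geq1$,
\[
\phi_\beta[|K|^k]\leq k!\left[\frac{C'}{\beta_0-\beta}\right]^{\gamma+(k-1)(\gamma+1)}.
\]
\end{enumerate}
\end{thm}

\section{Background}

This section contains only standard facts. For a finite set of edges $F$, let
$X_F=\sum_{e\in F}\omega(e)$, and let $K_u^F$ be the set of vertices joined to $u$ by
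open paths contained in $F$.

\subsection{Monotonicity}

Let $\mu$ be the measure defined by \eqref{eq:weight} on a graph with finitely many
vertices and edges, with $q\geq1$ and arbitrary weights $w_e>0$. For a configuration
$\xi$ on a set of edges $S$, write $\mu_\xi=\mu(\,\cdot\mid\omega|_S=\xi)$. The only
correlation inequality we need is the \textbf{FKG inequality}, in the following form
\cite[Theorems 2.24 and 3.8]{GriFK}: for increasing functions $f,g$ and configurations
$\xi\leq\xi'$ on $S$,
\begin{equation}\label{eq:FKG}
\mu_\xi[fg]\geq\mu_\xi[f]\,\mu_\xi[g]
\qquad\text{and}\qquad
\mu_\xi[f]\leq\mu_{\xi'}[f].
\end{equation}
In particular, raising the weights increases $\mu$ stochastically, since it multiplies
$\mu$ by an increasing density.

Let $D$ be a set of vertices, $S$ the set of edges with an endpoint in $D$, and
$\partial D$ the set of edges joining $D$ to its complement. If $\xi\in\{0,1\}^S$ vanishes
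on $\partial D$, then \eqref{eq:weight} factorizes over $D$ and its complement. The
edges outside $S$ therefore have the same law under $\mu_\xi$ as they do given that all
of $S$ is closed. By \eqref{eq:FKG}, for such $\xi$,
\begin{equation}\label{eq:fresh}
\mu_\xi[|K_u|\wedge n]=\mu\bigl[|K_u|\wedge n\bigm|\omega|_S=0\bigr]
\leq\mu[|K_u|\wedge n]\qquad\text{for all }u\notin D.
\end{equation}

\subsection{Sequential coupling}\label{sec:coupling}

Let $\mu$ be as above and let $A$ be a non-empty increasing event. We build two
configurations $\omega,\omega'$ by \textbf{revealing} the edges one at a time. The choice
of the next edge may depend on everything revealed so far in both configurations. If
$\xi,\xi'$ are the values revealed so far and $e$ is the next edge, take a new uniform
random variable $U\in[0,1]$ and set
\[
\omega(e)=\one\bigl(U\leq\mu_\xi(e\text{ open})\bigr),\qquad
\omega'(e)=\one\bigl(U\leq\mu_{\xi'}(e\text{ open}\mid A)\bigr).
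\]
Values of conditional probability zero are almost surely never assigned, so
$\mu_{\xi'}(A)$ stays positive.

\begin{lemma}\label{lem:coupling}
Almost surely $\omega\leq\omega'$. Given the history up to any step, $\omega$ has law
$\mu_\xi$ and $\omega'$ has law $\mu_{\xi'}(\,\cdot\mid A)$. In particular, their
unconditional laws are $\mu$ and $\mu(\,\cdot\mid A)$.
\end{lemma}

\begin{proof}
If $\xi\leq\xi'$, then \eqref{eq:FKG} gives
$\mu_\xi(e\text{ open})\leq\mu_{\xi'}(e\text{ open})\leq\mu_{\xi'}(e\text{ open}\mid A)$,
so each step preserves the order. The claim about the laws is trivial once every edge is
revealed. It follows at earlier steps by backward induction and the law of total
probability, applied to the state of the next edge.
\end{proof}

\subsection{Passing to infinite volume}

Let $\phi_{j,\beta}$ be the measures that converge to $\phi_\beta$ in its definition.
Under $\phi_{j,\beta}$, clusters are taken in the $j$th approximating graph.

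\begin{lemma}\label{lem:limit}
If $u\in V$, $m\geq1$, and $g$ depends on finitely many edges, then
\[
\phi_{j,\beta}\bigl[g\,\one(|K_u|\geq m)\bigr]\longrightarrow
\phi_\beta\bigl[g\,\one(|K_u|\geq m)\bigr]\qquad\text{as }j\to\infty.
\]
\end{lemma}

\begin{proof}
This is immediate if $G$ is locally finite. In general, under $\phi_{j,\beta}$ an edge
$e$ is open with conditional probability at most $w_e/(1+w_e)\leq\beta J_e$ given the
other edges. A self-avoiding path $\pi$ of $G$ is thus open with probability at most
$\prod_{e\in\pi}\beta J_e$, under each $\phi_{j,\beta}$ and hence under $\phi_\beta$.
These products have a finite sum over the paths from $u$ of length at most $m$. Given
$\varepsilon>0$, choose a finite $F\subseteq E$ such that the paths not contained in $F$
contribute at most $\varepsilon$ to this sum. Take $j$ so large that $V_j$ contains $u$
and the endpoints of $F$. If $|K_u^F|<m\leq|K_u|$, then an open edge outside $F$ leaves
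$K_u^F$, so one of those paths is open. Replacing $K_u$ by $K_u^F$ therefore changes each
expectation by at most $\varepsilon\|g\|_\infty$, and the claim follows from weak
convergence.
\end{proof}

\section{Proof of the differential inequality}

The following proposition is the main step.

\begin{prop}\label{prop:cover}
Let $\mu$ be a random cluster measure with $q\geq1$ on a finite graph. Let $o$ be a
vertex, $F$ a set of edges, $A$ a non-empty increasing event, and $n\geq1$. Let $M$ be the
maximum of $\mu[|K_u|\wedge n]$ as $u$ ranges over $o$ and the endpoints of $F$. Then
\begin{equation}\label{eq:cover}
\mu\bigl[|K_o^F|\wedge n\bigm|A\bigr]\ \leq\ M\bigl(1+\mu[X_F\mid A]-\mu[X_F]\bigr).
\end{equation}
\end{prop}

\begin{proof}
Run the coupling of Section~\ref{sec:coupling} in rounds, making all choices according
to a fixed ordering of the edges. Put $D_0=\emptyset$ and $u_1=o$.

In round $i$ we explore the cluster $C_i=K_{u_i}(\omega)$. That is, as long as some
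unrevealed edge has an endpoint that equals $u_i$ or is joined to $u_i$ by revealed
$\omega$-open edges, we reveal one such edge. Put $D_i=D_{i-1}\cup C_i$. At the end of the
round the revealed edges are exactly those with an endpoint in $D_i$, and every edge of
$\partial D_i$ is closed in $\omega$. If some edge of $F\cap\partial D_i$ is open in
$\omega'$, choose one, call it $e_i$, and begin round $i+1$ from its endpoint
$u_{i+1}\notin D_i$. Otherwise put $N=i$ and reveal all the remaining edges.

The edges $e_1,\dots,e_{N-1}$ are distinct, since both endpoints of $e_i$ lie in
$D_{i+1}$. They belong to $F$, and are open in $\omega'$ and closed in $\omega$. As
$\omega\leq\omega'$, we get $N-1\leq X_F(\omega')-X_F(\omega)$, and so
\begin{equation}\label{eq:count}
\E[N]\leq1+\mu[X_F\mid A]-\mu[X_F].
\end{equation}

On the other hand, no $\omega'$-open edge of $F$ leaves $D_N$, so
$K_o^F(\omega')\subseteq C_1\cup\dots\cup C_N$. The event $\{N\geq i\}$ and the vertex
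$u_i$ are determined by the history of the first $i-1$ rounds. Given any such history
with $N\geq i$, Lemma~\ref{lem:coupling} and \eqref{eq:fresh} with $D=D_{i-1}$ show that
$|C_i|\wedge n$ has conditional expectation at most $M$. Hence
\[
\mu\bigl[|K_o^F|\wedge n\bigm|A\bigr]
\leq\sum_{i\geq1}\E\bigl[\one(N\geq i)\,(|C_i|\wedge n)\bigr]
\leq M\sum_{i\geq1}\P(N\geq i)=M\,\E[N].
\]
Together with \eqref{eq:count}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diff} and of \eqref{eq:perc}]
Let $A=\{|K|\geq n\}$, fix a finite set $F\subseteq E$, and let $j$ be large. We may assume
that the $j$th approximating graph has finitely many edges. Indeed, merging each class of
parallel edges outside $F$ into a single edge, and adding their constants $J_e$, does not
change the joint law of $\omega|_F$ and the clusters.

For $s\geq1$, convexity gives $w_e(s\beta)\geq s\,w_e(\beta)$. Thus $\phi_{j,s\beta}$
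dominates the measure obtained from $\phi_{j,\beta}$ by multiplying the weights in $F$ by
$s$. That measure has density proportional to $s^{X_F}$ with respect to $\phi_{j,\beta}$.
Letting $j\to\infty$ and using Lemma~\ref{lem:limit}, we obtain
\[
P_n(s\beta)\geq\frac{\phi_\beta[s^{X_F}\one_A]}{\phi_\beta[s^{X_F}]}
\qquad\text{for }s\geq1,
\]
with equality at $s=1$. Taking logarithms and right derivatives at $s=1$ yields
\[
\beta\,D_+\log P_n(\beta)\geq\phi_\beta[X_F\mid A]-\phi_\beta[X_F].
\]
Now apply \eqref{eq:cover} to $\phi_{j,\beta}$ and let $j\to\infty$, again using
Lemma~\ref{lem:limit}. The maximum defining $M$ is over a fixed finite set of vertices, so
$M\to\chi_n(\beta)$ by transitivity. It follows that
\[
\beta\,D_+\log P_n(\beta)\geq
\frac{\phi_\beta\bigl[|K_o^F|\wedge n\bigm|A\bigr]}{\chi_n(\beta)}-1.
\]
As $F\uparrow E$ the numerator increases to $n$, which gives \eqref{eq:diff}.

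For Bernoulli percolation we have $q=1$ and $w_e=p/(1-p)$. Repeat the argument with
$s\beta$ replaced by the parameter $p_s$ whose weights are $sw_e$. Since $dp_s/ds=p(1-p)$
at $s=1$, we get \eqref{eq:perc}.
\end{proof}

The increment of an increasing function is at least the integral of its
almost-everywhere derivative. Since $P_n$ and $\chi_n$ are increasing, \eqref{eq:diff}
therefore integrates to
\begin{equation}\label{eq:int}
P_n(e^{-t}\beta)\leq P_n(\beta)\exp\left[-t\left(\frac{n}{\chi_n(\beta)}-1\right)\right]
\qquad\text{for }\beta>0,\ t\geq0,\ n\geq1.
\end{equation}
(If the left side vanishes there is nothing to prove.) Since $p(1-p)\leq p$,
\eqref{eq:perc} gives the same bound for percolation with $p\in(0,1]$ in place of $\beta$.

\begin{remark}
The equality in \eqref{eq:fresh} uses the Markov property of the random cluster model. We
therefore make no claim about arbitrary monotonic measures, for which the auxiliary
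covariance bound \cite[Proposition 3.1]{Hut} is stated. That bound is not needed for any of
the theorems above.
\end{remark}

\section{Consequences of the differential inequality}

From here on we use only \eqref{eq:int} and monotonicity in the parameter.

\subsection{Exponent inequalities}

As in \cite[Section 4.1]{Hut}, we apply \eqref{eq:int} on each side of an intermediate
parameter.

\begin{proof}[Proof of Theorems~\ref{thm:delta}, \ref{thm:gamma} and \ref{thm:FK}]
We prove Theorem~\ref{thm:FK}. For the other two, read $p$ and $p_c$ for $\beta$ and
$\beta_0$. Given $0\leq\beta<\beta_0$, put $t=(\beta_0-\beta)/(2\beta_0)\in(0,1/2]$ and
$\beta_1=(\beta+\beta_0)/2=(1-t)\beta_0$. Then $\beta_1\leq e^{-t}\beta_0$,
$\beta\leq e^{-t}\beta_1$ and $e^t\leq2$, so \eqref{eq:int} gives
\begin{align}
P_n(\beta_1)&\leq2P_n(\beta_0)\,e^{-tn/\chi_n(\beta_0)},\label{eq:step1}\\
P_n(\beta)&\leq2P_n(\beta_1)\,e^{-tn/\chi(\beta_1)}.\label{eq:step2}
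\end{align}

We begin with item 2. By \eqref{eq:step2} and the inequality $x^{k-1}e^{-x}\leq(k-1)!$,
\[
\phi_\beta[|K|^k]\leq k\sum_{n\geq1}n^{k-1}P_n(\beta)
\leq2\,k!\left(\frac{\chi(\beta_1)}{t}\right)^{k-1}\sum_{n\geq1}P_n(\beta_1)
=2\,k!\,\frac{\chi(\beta_1)^k}{t^{k-1}}.
\]
By hypothesis $\chi(\beta_1)\leq2^\gamma C(\beta_0-\beta)^{-\gamma}$. The right side is thus
at most $k!\,B^k(\beta_0-\beta)^{-\gamma-(k-1)(\gamma+1)}$ for some $B\geq1$ independent of
$k$ and $\beta$. Since $\gamma+(k-1)(\gamma+1)\geq\gamma k$, we may take $C'=B^{1/\gamma}$.

For item 1, summing the hypothesis gives $\chi_n(\beta_0)\leq n^{1-1/\delta}/c_0$ with
$c_0=(\delta-1)/(C\delta)$. Summing \eqref{eq:step1} over $n$ then gives
\[
\chi(\beta)\leq\chi(\beta_1)
\leq2C\int_0^\infty x^{-1/\delta}e^{-c_0tx^{1/\delta}}\,dx
=2C\delta\,\Gamma(\delta-1)\,(c_0t)^{1-\delta}.
\]
Substituting this and $P_n(\beta_1)\leq Cn^{-1/\delta}$ into \eqref{eq:step2} proves the tail
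bound. The same display verifies the hypothesis of item 2 with $\gamma=\delta-1$, and this
proves the moment bound.
\end{proof}

\subsection{Sharpness}

By Theorem~\ref{thm:FK}, a polynomial tail at one parameter gives exponential tails at all
smaller parameters. We obtain a polynomial tail by an iteration over scales, of the kind used
by Menshikov \cite{Men}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $m_n=\chi_n/n$, the average of $P_1\geq\dots\geq P_n$. At every parameter,
\[
P_n\leq m_n,\qquad m_{8n}\leq\tfrac18m_n+P_n,\qquad\text{and}\qquad
\lim_{n\to\infty}m_n=\theta.
\]
Suppose that $\beta>0$ and $\theta(\beta)<a<1$, and put $r=a/(1-a)$. We claim that
\begin{equation}\label{eq:claim}
|K|\text{ has an exponential tail at every parameter smaller than }e^{-2r}\beta.
\end{equation}
Choose $n_0$ with $m_{n_0}(\beta)\leq a$. Set $n_i=8^in_0$, $b_0=\beta$ and
$b_{i+1}=\exp(-2^{-i}r)\,b_i$. We show by induction that $m_{n_i}(b_i)\leq2^{-i}a$. If this
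holds for $i$, then
\[
2^{-i}r\left(\frac1{m_{n_i}(b_i)}-1\right)\geq r\left(\frac1a-1\right)=1,
\]
so \eqref{eq:int} gives $P_{n_i}(b_{i+1})\leq e^{-1}P_{n_i}(b_i)\leq e^{-1}2^{-i}a$. Therefore
\[
m_{n_{i+1}}(b_{i+1})\leq\tfrac18m_{n_i}(b_i)+P_{n_i}(b_{i+1})
\leq\left(\tfrac18+\tfrac1e\right)2^{-i}a\leq2^{-i-1}a,
\]
which completes the induction. The parameters $b_i$ decrease to $\beta_0=e^{-2r}\beta$, so
$P_{n_i}(\beta_0)\leq2^{-i}$ for all $i\geq0$. Hence $P_n(\beta_0)\leq2(n_0/n)^{1/3}$ for all
$n\geq1$, and \eqref{eq:claim} follows from Theorem~\ref{thm:FK} with $\delta=3$.

If $0<\beta<\beta_c$, then $\theta(\beta)=0$ and we may take $r$ arbitrarily small. By
\eqref{eq:claim}, the tail is exponential at every parameter below $\beta$. Letting
$\beta\uparrow\beta_c$ proves item 1.

For item 2, let $\beta>\beta_c$ and assume, as we may, that $\theta(\beta)<1$. By
\eqref{eq:claim} we have $\beta_c\geq e^{-2r}\beta\geq(1-2r)\beta$. Thus
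$r\geq(\beta-\beta_c)/(2\beta)$, and
\[
a=\frac{r}{1+r}\geq\frac{\beta-\beta_c}{2\beta+(\beta-\beta_c)}.
\]
Letting $a\downarrow\theta(\beta)$ finishes the proof.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J.~Barsky.
Sharpness of the phase transition in percolation models.
\emph{Comm.\ Math.\ Phys.} 108 (1987), 489--526.

\bibitem{DM} H.~Duminil-Copin and I.~Manolescu.
Planar random-cluster model: scaling relations.
\emph{Forum Math.\ Pi} 10 (2022), e23. arXiv:2011.15090.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi, and V.~Tassion.
Sharp phase transition for the random-cluster and Potts models via decision trees.
\emph{Ann.\ of Math.} 189 (2019), 75--99.

\bibitem{DT} H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation and the
Ising model. \emph{Comm.\ Math.\ Phys.} 343 (2016), 725--745.

\bibitem{GriP} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.

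\bibitem{GriFK} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GP} G.~Grimmett and M.~Piza.
Decay of correlations in random-cluster models.
\emph{Comm.\ Math.\ Phys.} 189 (1997), 465--480.

\bibitem{Hut} T.~Hutchcroft.
New critical exponent inequalities for percolation and the random cluster model.
\emph{Probab.\ Math.\ Phys.} 1 (2020), 147--165. Statements are numbered as in
arXiv:1901.10363.

\bibitem{Men} M.~V.~Menshikov.
Coincidence of critical points in percolation problems.
\emph{Dokl.\ Akad.\ Nauk SSSR} 288 (1986), 1308--1311.

\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm, and R.~Servedio.
Every decision tree has an influential variable.
\emph{Proc.\ 46th IEEE FOCS} (2005), 31--39.

\bibitem{PV} C.~Panagiotis and W.~Veitch.
Subcritical sharpness for real-valued spin models. arXiv:2605.31344, 2026.

\bibitem{Van1} H.~Vanneuville.
Sharpness of Bernoulli percolation via couplings. arXiv:2201.08223, 2022.

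\bibitem{Van2} H.~Vanneuville.
Exponential decay of the volume for Bernoulli percolation: a proof via stochastic
comparison. \emph{Ann.\ H.\ Lebesgue} 8 (2025), 101--112.

\end{thebibliography}
}
\end{document}
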